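\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wb}{\bar{w}}
\newcommand{\dks}{d_{\mathrm{KS}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Quicksort}{\texttt{Quicksort}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Quicksort Asymptotics in Higher Dimensions:\\[1ex]
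The Cost of Randomized Incremental Delaunay Triangulation}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

The randomized incremental algorithm of Clarkson and Shor for Delaunay triangulations in $\RR^d$ reduces to \Quicksort{} when $d=1$. For $d\ge2$ its cost $X_n$ has no divide-and-conquer recurrence. We determine the asymptotic distribution of $X_n$ in every dimension, for $n$ independent points from a class of laws that includes the Gaussian law and the uniform laws on a cube, a ball and a sphere.

The variable $(X_n-\EE X_n)/n$ converges almost surely to a non-normal limit $Y$ with an analytic density. A local limit theorem holds, and the Kolmogorov--Smirnov distance to the limit is of order $1/n$ up to logarithmic factors. The local limit theorem persists when a typical input is fixed and only the insertion order is random. Finally,
$P(Y>x)=\exp\bigl(-x^{1/(\lfloor d/2\rfloor+1)+o(1)}\bigr)$.
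As a consequence, the $O(n\log n)$ bound for the planar algorithm fails with probability larger than every negative power of $n$, even for uniformly random points.

\bigskip
{\small\noindent\emph{AMS subject classifications.} Primary 68W40; secondary 60D05, 60F05, 68U05.

\noindent\emph{} }

\section{Introduction and summary}\label{S:intro}

This paper carries the distributional analysis of \Quicksort{} over to its geometric counterpart, the randomized incremental construction of Clarkson and Shor~\cite{CS}. We first describe the algorithm, then recall earlier work, and then list our results.

Call a subset of $\RR^d$ a \emph{range} if it is an open ball, the complement of a closed ball, or an open half-space. Consider points $\xi_1,\dots,\xi_n$ in general position. A \emph{configuration} consists of $d+1$ of them, its \emph{vertices}, together with one of the two ranges bounded by the sphere through them. It is a \emph{facet} at time $j$ if its vertices are among $\xi_1,\dots,\xi_j$ and its range contains none of these $j$ points. Under the lifting $x\mapsto(x,|x|^2)$ these are the facets of a convex hull in $\RR^{d+1}$. Those whose ranges are balls are the simplices of the Delaunay triangulation. After stereographic projection, all the facets together form the Delaunay triangulation on the sphere $S^d$.

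The algorithm inserts the points one at a time. For each current facet it stores a \emph{conflict list}, consisting of the uninserted points in its range. The usual measure of its work is the total length of these lists:
\begin{equation}\label{cost}
X_n:=\sum_{\sigma\text{ created}}\#\{i\le n:\ \xi_i\text{ lies in the range of }\sigma\}.
\end{equation}
Here a configuration is \emph{created} if it is a facet at some time, that is, if all its vertices precede all the points in its range. In the on-line version of the algorithm~\cite{CMS}, $X_n$ counts the conflicts met while searching the history graph, and so it is the analogue of the path length of a binary search tree.

When $d=1$, the point $\xi_1$ cuts the circle $\RR\cup\{\infty\}$ open, and each later point acts as a pivot for the arc in which it falls. Thus $X_{n+1}$ is the number of comparisons that \Quicksort{} makes on $n$ keys, and much is known. R\'egnier~\cite{Reg} and R\"osler~\cite{Ros} proved the limit law. Fill and Janson showed that the limit has a smooth density~\cite{FJ0}, and placed the Kolmogorov--Smirnov distance between $\Omega(1/n)$ and $O(n^{\eps-1/2})$~\cite{FJ}. Neininger and R\"uschendorf~\cite{NR} found the order $(\ln n)/n$ in the Zolotarev metric. Bollob\'as, Fill and Riordan~\cite{BFR} proved the local limit theorem asked for in~\cite{FJ}, with error $O(n^{-1/18}\ln n)$ in the normalization of~\eqref{sumllt} below. For the tails, see~\cite{MH,Jan}.

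These results use the fact that a pivot splits the problem into two independent smaller copies of itself, and this fails for $d\ge2$. There the mean is well understood through backward analysis; in the plane it is of order $n\ln n$ for every input~\cite{CS}. The question of going beyond the mean dates back to Guibas, Knuth and Sharir~\cite{GKS}, and has led to tail inequalities for the time or space used by various incremental constructions~\cite{MSW,CMS,Sen,GS}. For planar Delaunay triangulations, Sen~\cite{Sen} bounds the probability of exceeding the mean by a factor $\alpha$ by $e^{-\Omega(\alpha)}$. He also gives a special input for trapezoidal maps on which inverse polynomial concentration fails. We know of no published limit distribution for $X_n$ when $d\ge2$.

From now on $\xi_1,\xi_2,\dots$ are independent, with an absolutely continuous law $\nu$ satisfying conditions (A1) and (A2) of Section~\ref{S:prel}. These hold for the standard Gaussian law, for the uniform laws on a cube, on a ball and on $S^d$, and for every law whose density is within constant factors of one of these. Put
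\[
\mu_n:=\EE X_n,\qquad Y_n:=(X_n-\mu_n)/n,\qquad m:=\lfloor d/2\rfloor+1.
\]
We write $C$ and $c$ for positive constants depending only on $d$ and $\nu$, and $L(x)$ for a factor of the form $C\ln^C(x+2)$. All three may change from one occurrence to the next.

In Section~\ref{S:limit} we construct a random variable $Y$ as an explicit series and prove that $Y_n\to Y$ almost surely and in every $L^p$. Sections~\ref{S:compare} and~\ref{S:decay} contain two estimates for characteristic functions. We combine them in Section~\ref{S:local} to show that $Y$ has an analytic density $f$ and that
\begin{equation}\label{sumllt}
\sup_{k\in\ZZ}\Bigl|nP(X_n=k)-f\Bigl(\frac{k-\mu_n}{n}\Bigr)\Bigr|\le\frac{L(n)}n .
\end{equation}
The same density describes the algorithm on a typical \emph{fixed} point set, with mean error at most $L(n)/\sqrt n$. In Section~\ref{S:KS} we deduce
\[
c/n\le\dks(Y_n,Y)\le L(n)/n .
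\]

So far the dimension makes no difference to the form of the results. It does affect the tails. In Section~\ref{S:tails} we prove
\[
P(Y>x)=\exp\bigl(-x^{1/m+o(1)}\bigr),\qquad
P(X_n-\mu_n>\eps n\ln n)=\exp\bigl(-(\ln n)^{1/m+o(1)}\bigr).
\]
Thus neither the finite moment generating function of \Quicksort{} nor its superpolynomial concentration survives in any dimension $d\ge2$.

Two observations replace the recurrence. The first is that $Y_n-Y$, although only bounded by about $n^{-1/2}$, depends on each of the first $n$ points very weakly, whereas $Y$ is governed by the first few. The two are therefore almost uncorrelated with each other's functions to first order, which yields the rate $1/n$. The second is that exchanging the insertion times of two nearby points changes the cost by a local amount. For the frequency $t$ we find order $t$ such exchanges that act independently.

Several ingredients have precedents. Wade~\cite{Wade} used martingale differences to obtain a limit law for the on-line nearest-neighbour graph. Regions like the $V_\eps(x)$ below appear in Vu's work on random polytopes~\cite{Vu}. Penrose and Peres~\cite{PP} used shielded boxes to prove Gaussian local limit theorems in stochastic geometry. The use of a different decomposition for each scale comes from~\cite{BFR} and, for characteristic functions, from Diaconis and Hough~\cite{DH}.

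We do not optimize the powers of the logarithms, and we do not treat worst-case inputs.

\subsection{Preliminaries}\label{S:prel}

For $0<\eps\le1$, let $V_\eps(x)$ be the set of all $y$ such that $x$ and $y$ both lie in the closure of some range $B$ with $\nu(B)\le\eps$. Our two assumptions are the following.
\begin{itemize}
\item[(A1)] On some cube $Q_0$, the density of $\nu$ lies between two positive constants $\rho_-$ and $\rho_+$.
\item[(A2)] For some $a\ge1$ we have $\nu(V_\eps(x))\le a\eps\ln^a(e/\eps)$ for all $\eps$ and all $x$ in the support of $\nu$.
\end{itemize}
Both are preserved when the density is multiplied by a function bounded away from $0$ and $\infty$.

\begin{proposition}
Conditions \textup{(A1)} and \textup{(A2)} hold for the stereographic image of the uniform law on $S^d$, for the uniform laws on a cube and on a ball, and for the standard Gaussian law.
\end{proposition}

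\begin{proof}
Only (A2) needs proof. Let $x,y$ be points of the support lying in $\bar B$, where $\nu(B)\le\eps$.

\emph{Sphere.} Ranges correspond to caps, so the spherical distance from $x$ to $y$ is at most $C\eps^{1/d}$.

\emph{Cube $[0,1]^d$.} If $B$ is not a ball, then $\bar B$ contains an orthant with apex $y$, so $\prod_l\min(y_l,1-y_l)\le\eps$. Suppose $B$ is a ball with centre $z$. On one half of the interval between $x_l$ and $y_l$, the convex function $(s-z_l)^2$ is at most the average of its values at the endpoints. The product of these half-intervals lies in $\bar B$, so $\prod_l|x_l-y_l|\le2^d\eps$. Each of the two inequalities confines $y$ to a set of volume at most $C\eps\ln^{d-1}(e/\eps)$.

\emph{Ball, $d\ge2$.} Fix three boundary points. One of them, say $o$, is at distance at least $c$ from both $x$ and $y$. Inversion about $o$ preserves ranges and maps the ball to a half-space. It sends the points at distance at least $c$ from $o$ into a fixed cube in that half-space. The image of $\nu$ is comparable to Lebesgue measure on this cube, so the previous case applies.

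\emph{Gaussian.} Let $\varphi$ be the density and $r:=\min\bigl(|x-y|/2,\,(1+|y|)^{-1}\bigr)$. Then $B$ contains a ball of radius $r$ with $y$ in its closure. Within distance $2r$ of $y$ the density is comparable to $\varphi(y)$, so $\varphi(y)r^d\le C\eps$. The points $y$ for which $r=|x-y|/2$ have density at most $C\varphi(x)$ and lie in a ball of volume $C\eps/\varphi(x)$ about $x$; they have measure at most $C\eps$. The others satisfy $\varphi(y)\le C\eps(1+|y|)^d$. Splitting at $|y|^2=C\ln(e/\eps)$ shows that they have measure at most $C\eps\ln^d(e/\eps)$.
\end{proof}

Let $\Fc_i$ be generated by $\xi_1,\dots,\xi_i$, and set
\[
\partial_iZ:=\EE(Z\mid\Fc_i)-\EE(Z\mid\Fc_{i-1}).
\]
The $\partial_i$ are mutually orthogonal projections in $L^2$, and $\partial_iZ=0$ if $Z$ is a function of the points other than $\xi_i$. We shall use four standard facts.

\emph{The $\eps$-net theorem}~\cite{HW,BEHW}. Ranges form a class of finite VC-dimension. Hence, if $\eps^*$ is the supremum of $\nu(B)$ over the ranges missed by $r\ge0$ independent points with law $\nu$, then
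\begin{equation}\label{net}
P(\eps^*>\eps)\le C(r+1)^Ce^{-c\eps r},\qquad\text{and so}\qquad \EE(\eps^*)^2\le \frac{L(r)}{(r+1)^2}.
\end{equation}

\emph{The upper bound theorem}~\cite{Zie}. A $d$-polytope with $K$ vertices has at most $CK^{m-1}$ facets. Applied to a vertex figure of the lifted hull, it shows that a point with at most $K$ neighbours is a vertex of at most $CK^{m-1}$ facets.

\emph{A martingale inequality}~\cite{Rio}. For $p\ge2$,
\begin{equation}\label{rio}
\|Z-\EE Z\|_p^2\le(p-1)\sum_i\|\partial_iZ\|_p^2 .
\end{equation}

\emph{Chernoff's bound.} A sum $S$ of independent indicators satisfies
\begin{equation}\label{chern}
P(S\ge x)\le e^{2\EE S-x},\qquad\text{and so}\qquad\|S\|_p\le C(\EE S+p).
\end{equation}

\section{The limit variable $Y$}\label{S:limit}

Let $g_j(x)$ be the number of facets created by the insertion of $\xi_j$ whose range contains $x$. Define
\[
w_j:=\int g_j\,d\nu,\qquad \wb_j:=w_j-\EE w_j,\qquad G_i:=\sum_{j\le i}g_j .
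\]
Then $w_j$ is the total measure of the new ranges at step $j$, and $X_n=\sum_{i\le n}G_{i-1}(\xi_i)$.

\begin{theorem}\label{T:limit}
The series $Y:=\sum_{j\ge1}\wb_j$ converges in every $L^p$, $p<\infty$, and $Y_n\to Y$ almost surely. For all $p\ge2$ and $n\ge1$,
\begin{gather}
\|Y\|_p\le p^mL(p),\qquad\|Y_n\|_p\le p^mL(p),\label{moments}\\
\|Y_n-Y\|_p\le \frac{p^CL(n)}{\sqrt n},\qquad
\Bigl\|\sum_{j>n}\wb_j\Bigr\|_p\le \frac{p^CL(n)}{\sqrt n}.\label{strong}
\end{gather}
\end{theorem}

The geometry enters through the following lemma, which is proved at the end of the section. For $i<j$, let $w_j^{(i)}$ be the total measure of the ranges created by $\xi_j$ when $\xi_i$ is left out of the sequence.

\begin{lemma}\label{L:infl}
For $p\ge2$ and $1\le i<j$,
\begin{align}
\|w_i\|_p&\le p^{m-1}L(i+p)\min(1,p/i),\label{ia}\\
\|\partial_iw_j\|_p&\le p^{m-1}L(j+p)\min\Bigl(\frac1{j-i},\frac pj\Bigr)^2,\label{ib}\\
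\|G_{i-1}(\xi_i)\|_p&\le p^mL(i+p),\label{ic}\\
\Bigl\|\sum_{l>i}|w_l-w_l^{(i)}|\Bigr\|_2&\le L(i)/i.\label{id}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Consider a finite sum $Z=\sum_j\lambda_j\wb_j$ with constants $\lambda_j\in[0,1]$. Note that $\partial_iw_j=0$ for $j<i$. With $b:=\min(1,p/i)\ge1/i$, the estimates \eqref{ia} and \eqref{ib} give
\[
\|\partial_iZ\|_p\le p^{m-1}\Bigl(bL(i+p)+\sum_{r\ge1}L(i+p+r)\min(1/r,b)^2\Bigr)\le p^{m-1}bL(i+p).
\]
By \eqref{rio},
\begin{equation}\label{Zall}
\|Z\|_p^2\le p^{2m-1}\sum_iL(i+p)\min(1,p/i)^2\le p^{2m}L(p).
\end{equation}

Suppose in addition that $\lambda_j\le j/n$ for all $j$. The lemma implies $\|\partial_iw_i\|_p\le p^CL(i)/i$, and $\|\partial_iw_j\|_p\le p^CL(j)/j^2$ for $j>i$. Summing with the weights $\lambda_j$ gives
\begin{equation}\label{Zsmall}
\|\partial_iZ\|_p\le p^C\,\frac{L(\max(i,n))}{\max(i,n)},
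\qquad\text{and hence}\qquad\|Z\|_p\le\frac{p^CL(n)}{\sqrt n}
\end{equation}
by \eqref{rio}. This applies in particular when $\lambda_j=0$ for $j\le n$. Therefore every infinite series $\sum\lambda_j\wb_j$ with $\lambda_j\in[0,1]$ converges in $L^p$, and \eqref{Zall} and \eqref{Zsmall} extend to such series. This proves the assertions about $Y$ and $\sum_{j>n}\wb_j$.

Next, let
\[
M_n:=\sum_{i\le n}\Bigl(G_{i-1}(\xi_i)-\int G_{i-1}\,d\nu\Bigr).
\]
This is a martingale, and $X_n=M_n+\sum_{j\le n}(n-j)w_j$. Consequently
\[
Y_n=\frac{M_n}n+\sum_{j\le n}\Bigl(1-\frac jn\Bigr)\wb_j,\qquad
R_n:=Y_n-Y=\frac{M_n}n-\sum_{j\ge1}\min\Bigl(1,\frac jn\Bigr)\wb_j .
\]
By \eqref{ic}, together with the triangle inequality if $n\le p$ and \eqref{rio} otherwise,
\[
\|M_n/n\|_p\le\min\bigl(1,\sqrt{p/n}\bigr)\,p^mL(n+p)\le p^mL(p).
\]
With \eqref{Zall} this bounds $\|Y_n\|_p$. From \eqref{ic} and \eqref{Zsmall} we also get
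\begin{equation}\label{dR}
\|\partial_iR_n\|_p\le p^C\,\frac{L(\max(i,n))}{\max(i,n)},\qquad i\ge1,
\end{equation}
and \eqref{rio} gives the bound on $\|R_n\|_p$. The case $p=4$ shows that $\sum_n\EE R_n^4<\infty$, so $R_n\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:infl}]
Fix $p$. For $j\ge1$ put
\[
\eps_j:=\min\bigl(1,\,Ap\ln(j+p)/j\bigr),\qquad K_j:=A'p\ln^{a+1}(j+p).
\]
Let $\Omega_j$ be the event that
\begin{itemize}
\item[(i)] every range containing at most one of $\xi_1,\dots,\xi_{j-1}$ has measure at most $\eps_j$, and
\item[(ii)] at most $K_j$ of these points lie in $V_{\eps_j}(\xi_j)$.
\end{itemize}
Condition (i) is automatic if $\eps_j=1$. Otherwise we apply \eqref{net} to each subset of $j-2$ of the points. For (ii) we condition on $\xi_j$ and use (A2) and \eqref{chern}. Choosing first $A$ and then $A'$ large, independently of $j$ and $p$, we obtain
\[
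P(\Omega_j^c)\le(j+p)^{-(m+1)p}.
\]
Each of $g_j(x)$, $w_j$ and $w_j^{(i)}$ is always at most $Cj^{m-1}$. Its restriction to $\Omega_j^c$ therefore has $L^p$-norm at most $Cj^{-2}$. Terms of this size are admissible in all four estimates, so it suffices to work on $\Omega_j$.

Consider a facet created by $\xi_j$, either in the full run or in a run with one earlier point omitted. By (i) its range has measure at most $\eps_j$, so its vertices lie in $V_{\eps_j}(\xi_j)$. By (ii) and the upper bound theorem, the number of such facets in any one run is at most
\[
N_j:=CK_j^{m-1}\le p^{m-1}L(j+p).
\]
Thus $w_j\le N_j\eps_j$, which proves \eqref{ia}.

Similarly, $g_l(x)\le N_l\one\{\xi_l\in V_{\eps_l}(x)\}$ on $\Omega_l$. Take $x=\xi_i$ and $l<i$. Given $\xi_i$, these indicators are independent, and by (A2) their means sum to at most $pL(i+p)$. Now \eqref{chern} gives \eqref{ic}.

Finally let $i<j$. Let $\eta$ be the minimum of $\eps_j$ and the variable $\eps^*$ for the points $\xi_{i+1},\dots,\xi_{j-1}$. With or without $\xi_i$, the ranges created by $\xi_j$ have measure at most $\eta$. A facet created in only one of the two runs has $\xi_i$ as a vertex or in its range. Hence, on $\Omega_j$,
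\begin{equation}\label{delete}
|w_j-w_j^{(i)}|\le2N_j\,\eta\,\one\{\xi_j\in V_\eta(\xi_i)\}.
\end{equation}
Since $\Fc_i$, $\eta$ and $\xi_j$ are independent, the conditional expectation of the right side given $\Fc_i$ is at most
\[
2aN_j\,\EE\bigl[\eta^2\ln^a(e/\eta)\bigr]\le N_jL(j)\bigl(\EE\eta^2+j^{-2}\bigr).
\]
By \eqref{net}, $\EE\eta^2\le\min\bigl(\eps_j^2,\,L(j)/(j-i)^2\bigr)$. Because $\partial_iw_j=\partial_i(w_j-w_j^{(i)})$, this proves \eqref{ib}.

For \eqref{id}, take $p=2$ and replace $\eta$ by the larger $\eps_j$ in \eqref{delete}. Given $\xi_i$, the resulting bounds for $j>i$ are independent, with means at most $L(j)/j^2$ and second moments at most $L(j)/j^3$. Their sum therefore has $L^2$-norm at most $L(i)/i$.
\end{proof}

\section{Comparing characteristic functions}\label{S:compare}

The exponent $1/2$ in \eqref{strong} cannot be improved in general; for \Quicksort{} see Bindjeme and Fill~\cite{BF}. We now show that the \emph{laws} of $Y_n$ and $Y$ are much closer than this coupling suggests.

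Let $\Sc_n$ be the $\sigma$-field generated by the unordered set $\{\xi_1,\dots,\xi_n\}$. Conditioning on $\Sc_n$ fixes the input and leaves the insertion order uniformly random. Write
\[
\phi(t):=\EE e^{\ii tY},\qquad\phi_n(t):=\EE e^{\ii tY_n},\qquad\Phi_n(t):=\EE(e^{\ii tY_n}\mid\Sc_n).
\]

\begin{theorem}\label{T:compare}
For all real $t$ and all $n\ge1$,
\[
|\phi_n(t)-\phi(t)|\le t^2\,\frac{L(n)}n,\qquad\EE|\Phi_n(t)-\phi(t)|\le|t|\,\frac{L(n)}{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Let $T_i:=w_i+\sum_{j>i}(w_j-w_j^{(i)})$. Then $Y-T_i$ is a function of the points other than $\xi_i$. By \eqref{ia} and \eqref{id},
\begin{equation}\label{dexp}
\|\partial_ie^{\ii tY}\|_2=\bigl\|\partial_i\bigl(e^{\ii tY}-e^{\ii t(Y-T_i)}\bigr)\bigr\|_2\le|t|\,\|T_i\|_2\le|t|\,\frac{L(i)}i .
\end{equation}
As $\EE R_n=0$, orthogonality together with \eqref{dR} and \eqref{dexp} gives
\[
|\EE R_ne^{\ii tY}|\le\sum_i\|\partial_iR_n\|_2\,\|\partial_ie^{\ii tY}\|_2
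\le|t|\Bigl(\sum_{i\le n}\frac{L(n)}{ni}+\sum_{i>n}\frac{L(i)}{i^2}\Bigr)\le|t|\,\frac{L(n)}n .
\]
Taylor's formula yields
\[
|\phi_n(t)-\phi(t)|\le|t|\,|\EE R_ne^{\ii tY}|+\tfrac12t^2\,\EE R_n^2,
\]
and the first estimate follows from \eqref{strong}.

For the second, let $H:=\EE(e^{\ii tY}\mid\Sc_n)-\phi(t)$, so that
\[
\EE|\Phi_n(t)-\phi(t)|\le|t|\,\|R_n\|_2+\|H\|_2.
\]
The variable $H$ is a symmetric function of $\xi_1,\dots,\xi_n$. Hence, for $i<n$, the conditional expectation of $\partial_{i+1}H$ given $\xi_1,\dots,\xi_{i-1},\xi_{i+1}$ has the same law as $\partial_iH$. The norms $\|\partial_iH\|_2$ are therefore nondecreasing for $i\le n$, which implies $\|\partial_iH\|_2^2\le\|H\|_2^2/(n-i+1)$. Using \eqref{dexp} again,
\[
\|H\|_2^2=\EE\bar He^{\ii tY}\le\|H\|_2\sum_{i\le n}\frac{|t|L(n)}{i\sqrt{n-i+1}}\le\|H\|_2\,|t|\,\frac{L(n)}{\sqrt n}.
\]
This completes the proof.
\end{proof}

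\section{Decay of characteristic functions}\label{S:decay}

To invert Theorem~\ref{T:compare} we need to control all frequencies up to $\pi n$. The next result uses (A1) only.

\begin{theorem}\label{T:decay}
For $n\ge1$ and $|t|\le\pi n$,
\[
|\phi_n(t)|\le\EE|\Phi_n(t)|\le Ce^{-c|t|}.
\]
\end{theorem}

The proof uses many small copies of one arrangement of $d+3$ points. Given a simplex with vertices $v_0,\dots,v_d$ and an interior point $z$, let $B_l(z)$ be the open ball whose boundary passes through $z$ and all the vertices except $v_l$. Its closure does not contain $v_l$, since otherwise $z$ would be an interior point of the ball. Therefore the $B_l(z)$ are exactly the ranges that are determined by $z$ and $d$ of the vertices and contain no vertex. For two interior points $u,u'$ put
\begin{equation}\label{hdef}
h:=\sum_{l:\,u'\in B_l(u)}\one_{B_l(u)}-\sum_{l:\,u\in B_l(u')}\one_{B_l(u')} .
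\end{equation}

\begin{lemma}\label{L:pattern}
There are $d+3$ disjoint open balls in the unit cube with the following property. If $v_0,\dots,v_d,u,u'$ are chosen from these balls, one from each in order, then $u$ and $u'$ are interior to the simplex $v_0\cdots v_d$, and:
\begin{itemize}
\item[\textup{(a)}] every range that contains no $v_l$ and has $u$ or $u'$ in its closure has its closure inside the open unit cube;
\item[\textup{(b)}] $h=\one_B+h'$, where $B:=B_0(u)$ has volume $|B|\ge c$, and $h'$ is a signed sum of indicators of at most $2d$ balls of total volume less than $\rho_-|B|/(2\rho_+)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a simplex. Take interior points $u$ and $u'\in B_0(u)$ close to each other. On one side of a face, the balls through the vertices of that face are nested, so $u\notin\overline{B_0(u')}$. The terms of \eqref{hdef} with $l=0$ thus reduce to $\one_B$.

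If $d\ge2$, move $u$ and $u'$ towards the centroid of the face opposite $v_0$. Then $|B|\to\infty$, while the balls with $l\ge1$ remain bounded. If $d=1$, move them towards $v_0$ instead; then the balls with $l=1$ shrink to a point. In either case we reach a position satisfying (b), and (b) persists under small perturbations of all the points.

Now consider a range as in (a), with $u$ in its closure, say. It must be a ball. Otherwise its complement would be a closed convex set containing the simplex, and would contain $u$ in its interior. Let $z$ be the centre of the ball and $r\ge|z-u|$ its radius. If $\delta$ is the distance from $u$ to the boundary of the simplex, some vertex $v$ satisfies $\langle v-u,z-u\rangle\ge\delta|z-u|$. Then
\[
|z-u|^2\le r^2\le|z-v|^2\le|z-u|^2-2\delta|z-u|+|v-u|^2 .
\]
So $|z-u|$ and $r$ are bounded, uniformly under small perturbations. A rescaling gives (a).
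\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:decay}]
We may assume that $t$ is positive and large and, by shrinking $Q_0$, that $\nu(Q_0)\le1/2$. Put
\[
\theta:=t/n\in(0,\pi],\qquad k:=\lfloor t/13\rfloor\le n/4,\qquad n':=n-2k\ge n/2.
\]
Call the first $k$ points \emph{early}, the next $k$ \emph{middle}, and the last $n'$ \emph{late}.

Place at least $ct$ disjoint cubes of volume $1/(2\rho_+t)$ in $Q_0$, each carrying a scaled copy of the balls of Lemma~\ref{L:pattern}. Call such a cube $Q$ \emph{good} if it contains exactly $d+1$ early points $v_0,\dots,v_d$ and exactly two middle points $u,u'$, and these lie in their respective balls. For a good cube define $h=h_Q$ by \eqref{hdef}. It vanishes outside $Q$ and at the early points. By part (b) of the lemma, $|h|\le2d+1$ and $\int|h'|\,d\nu\le\nu(B)/2$. Since $c/t\le\nu(B)\le1/(2t)$, there is a constant $c_1>0$ such that
\begin{equation}\label{hbounds}
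\frac{c_1}t\le\int h\,d\nu\le\int|h|\,d\nu\le\frac1t,\qquad\nu\{h=1\}\ge\frac{c_1}t .
\end{equation}
Set
\begin{equation}\label{Delta}
\Delta_Q:=\sum_{i\le n}h(\xi_i)=h(u)+h(u')+\sum_{\xi_i\text{ late}}h(\xi_i).
\end{equation}

\emph{Step 1: independent exchanges.}
Suppose that we exchange the insertion times of $u$ and $u'$ in some of the good cubes. We determine the configurations for which this affects whether they are created.

A configuration with an early point in its range can be created only if all its vertices are early, so it is unaffected. So is a configuration whose closed range contains none of the exchanged points. By part (a) of the lemma, any remaining configuration has its closed range inside a single good cube $Q$. The points that it involves are then early points, late points, and possibly $u$ and $u'$. Among these only the relative order of $u$ and $u'$ can change. This order matters precisely when one of the two is a vertex, the other lies in the range, and the other $d$ vertices are early.

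These are the configurations in \eqref{hdef}. Those in the first sum are created if and only if $u$ precedes $u'$, and those in the second if and only if $u'$ precedes $u$. By \eqref{cost},
\[
X_n=Z+\tfrac12\sum_{Q\text{ good}}s_Q\Delta_Q,
\]
where $Z$ is invariant under all the exchanges, and $s_Q=\pm1$ according to whether $u$ precedes $u'$.

Let $\Gc$ be the $\sigma$-field that specifies the sequence $\xi_1,\dots,\xi_n$ up to these exchanges. It contains $\Sc_n$, and it determines $Z$, the good cubes and the $\Delta_Q$. Given $\Gc$, the signs $s_Q$ are independent and uniform. Therefore
\begin{equation}\label{prod}
\EE|\Phi_n(t)|\le\EE\bigl|\EE(e^{\ii\theta X_n}\mid\Gc)\bigr|=\EE\prod_{Q\text{ good}}|\cos(\theta\Delta_Q/2)| .
\end{equation}

\emph{Step 2: independent cubes.}
The product in \eqref{prod} depends only on the sets of early, middle and late points in $Q_0$. Let $q:=\nu(Q_0)$, and consider the restriction to $Q_0$ of a sample of size $r\ge1$. Its density with respect to a Poisson process of intensity $r\nu$ on $Q_0$, evaluated at a set of $s$ points, is
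\[
\frac{P(\Po(r(1-q))=r-s)}{P(\Po(r)=r)}\le C,
\]
by Stirling's formula and $q\le1/2$. At the price of a constant factor in \eqref{prod}, we may thus take the three sets to be independent Poisson processes with intensities $k\nu$, $k\nu$ and $n'\nu$.

The cubes are now independent. Each is good with probability at least $c$, because $k\nu(Q)\le1$ while each of its $d+3$ balls has $k\nu$-measure at least $c$. Let $\mathbf{E}'$ denote expectation over the late points only. It remains to prove that $\mathbf{E}'|\cos(\theta\Delta_Q/2)|\le1-c$ for a good cube, for then \eqref{prod} is at most $C(1-c)^{ct}$. By the Cauchy--Schwarz inequality and $2\cos^2(x/2)=1+\cos x$, it is enough to show
\begin{equation}\label{onecube}
\operatorname{Re}\mathbf{E}'e^{\ii\theta\Delta_Q}\le1-c .
\end{equation}

\emph{Step 3: one cube.}
By \eqref{Delta},
\[
\mathbf{E}'e^{\ii\theta\Delta_Q}=e^{\ii\alpha}\exp\Bigl(-n'\int(1-\cos\theta h)\,d\nu\Bigr),
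\]
where
\[
\alpha:=\theta h(u)+\theta h(u')+n'\int\sin(\theta h)\,d\nu .
\]
We have $t/2\le n'\theta\le t$. Hence \eqref{hbounds} and the boundedness of $h$ give
\[
\alpha=n'\theta\int h\,d\nu+O(\theta),\qquad \frac{c_1}2\le n'\theta\int h\,d\nu\le1 .
\]
There is thus a constant $\theta_0>0$ such that $c_1/4\le\alpha\le3/2$ whenever $\theta\le\theta_0$. In this case the left side of \eqref{onecube} is at most $\cos(c_1/4)$. If instead $\theta_0<\theta\le\pi$, then
\[
n'\int(1-\cos\theta h)\,d\nu\ge n'\nu\{h=1\}(1-\cos\theta_0)\ge\frac{c_1}{2\pi}(1-\cos\theta_0),
\]
and \eqref{onecube} follows again.
\end{proof}

\section{The density of $Y$ and the local limit theorem}\label{S:local}

We can now prove our main result. Write $x_k:=(k-\mu_n)/n$.

\begin{theorem}\label{T:local}
The variable $Y$ has a density $f$, which extends to a bounded analytic function on a strip about the real axis. For $n\ge1$,
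\begin{equation}\label{llt}
\sup_{k\in\ZZ}|nP(X_n=k)-f(x_k)|\le\frac{L(n)}n .
\end{equation}
If the input set is fixed and only the insertion order is random, then
\begin{equation}\label{qllt}
\EE\sup_{k\in\ZZ}|nP(X_n=k\mid\Sc_n)-f(x_k)|\le\frac{L(n)}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{proof}
Letting $n\to\infty$ in Theorem~\ref{T:decay} gives $|\phi(t)|\le Ce^{-c|t|}$ for all real $t$. Hence $Y$ has the density
\[
f(x)=\frac1{2\pi}\int_{-\infty}^\infty e^{-\ii tx}\phi(t)\,dt,
\]
and this integral is bounded and analytic for $|\operatorname{Im}x|<c/2$. Since $X_n$ is an integer,
\[
nP(X_n=k)=\frac1{2\pi}\int_{-\pi n}^{\pi n}e^{-\ii tx_k}\phi_n(t)\,dt .
\]
For $0<T\le\pi n$, the left side of \eqref{llt} is therefore at most
\[
\int_{-T}^T|\phi_n(t)-\phi(t)|\,dt+Ce^{-cT}\le T^3\,\frac{L(n)}n+Ce^{-cT},
\]
by Theorems~\ref{T:compare} and~\ref{T:decay}. Take $T=\min(\pi n,\,C\ln(n+2))$ with $C$ large. For \eqref{qllt}, replace $\phi_n$ by $\Phi_n$ and take expectations.
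\end{proof}

\begin{remark}
By \eqref{qllt}, the fluctuations described by $Y$ come from the random choices of the algorithm, and not from the choice of input. For all point sets outside a family of probability $o(1)$, repeated runs on that one set produce the same limiting histogram $f$, down to single values of the cost.
\end{remark}

\section{The Kolmogorov--Smirnov distance}\label{S:KS}

Let $F_n$ and $F$ be the distribution functions of $Y_n$ and $Y$. We consider $\dks(Y_n,Y):=\sup_x|F_n(x)-F(x)|$ and the minimal $L^1$-distance $d_1(Y_n,Y)=\int|F_n-F|$.

\begin{theorem}\label{T:KS}
For $n\ge1$, both $\dks(Y_n,Y)$ and $d_1(Y_n,Y)$ lie between $c/n$ and $L(n)/n$.
\end{theorem}

\begin{proof}
By \eqref{moments} with $p=2+2\ln n$, there is a number $b$ with $1\le b\le L(n)$ such that $P(|Y_n|\ge b)$ and $P(|Y|\ge b)$ are at most $n^{-2}$. For $|x|\le b$, sum \eqref{llt} over the at most $2bn+1$ points $x_k\in(-b,x]$. As $f$ and $f'$ are bounded, the Riemann sum $n^{-1}\sum f(x_k)$ differs from $\int_{-b}^xf$ by $O(b/n)$. This gives the upper bound for $\dks$.

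Integrating that bound over $[-b,b]$ gives the upper bound for $d_1$. The rest of the line contributes at most
\[
\EE(|Y_n|-b)^++\EE(|Y|-b)^+\le C/n,
\]
by the Cauchy--Schwarz inequality.

The lower bounds come from the lattice structure, as in~\cite{FJ}. By \eqref{moments}, some fixed bounded interval $I$ contains each of $Y_n$ and $Y$ with probability at least $3/4$. So $Y_n$ has an atom of mass at least $c/n$, while $F$ is continuous; thus $\dks(Y_n,Y)\ge c/n$. Next, the points of $I$ within $\delta/n$ of the lattice $\{x_k\}$ have Lebesgue measure $O(\delta)$. For a small constant $\delta$, the variable $Y$ is therefore at distance at least $\delta/n$ from the lattice with probability at least $1/2$. It follows that $\EE|Y_n-Y|\ge\delta/(2n)$ under every coupling.
\end{proof}

\begin{problem}
What is the exact order of $\dks(Y_n,Y)$ for $d\ge2$? Does the power of the logarithm differ between the sphere and the cube?
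\end{problem}

\section{Tails and large deviations}\label{S:tails}

For \Quicksort, $\ln P(Y>x)\sim-x\ln x$~\cite{Jan}, and deviations of order $n\ln n$ have probability $n^{-\Theta(\ln\ln n)}$~\cite{MH}. In higher dimensions the first $k$ points can create order $k^m$ large ranges, and this determines the tail.

\begin{theorem}\label{T:tails}
For all sufficiently large $x$,
\begin{equation}\label{tails}
\exp\bigl(-Cx^{1/m}\ln x\bigr)\le P(Y>x)\le\exp\bigl(-x^{1/m}/L(x)\bigr).
\end{equation}
The same bounds hold for $Y_n$, uniformly for $C\le x\le n^c$.
\end{theorem}

\begin{proof}
For the upper bounds, choose $p=x^{1/m}/L(x)$ so that the right sides of \eqref{moments} are at most $x/e$. Markov's inequality then gives the bound $e^{-p}$.

For the lower bound we use the classical worst case, points on the moment curve $\gamma(s):=(s,s^2,\dots,s^d)$, $1\le s\le2$. After a similarity transformation of $\nu$, we may assume that this arc lies in the interior of $Q_0$. Let $k$ be large and put $z_l:=\gamma(1+l/k)$ for $1\le l\le k$.

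For $d+2$ of these points in increasing order, consider the determinant with rows $(1,z_l,|z_l|^2)$. It equals a Vandermonde determinant times a divided difference of order $d+1$ of $s^2+s^4+\dots+s^{2d}$. As $2d\ge d+1$, the divided difference is at least $1$. All these determinants are therefore at least $k^{-C}$, and they stay positive if each point moves by at most $k^{-C'}$, for a suitable constant $C'$. Let $E_k$ be the event that $|\xi_l-z_l|\le k^{-C'}$ for all $l\le k$. By (A1),
\[
P(E_k)\ge e^{-Ck\ln k}.
\]

On $E_k$, the facets at a time $j\in[k/2,k]$ are those of a cyclic polytope, and are given by Gale's evenness condition~\cite{Zie}. In particular, we obtain a facet by taking the index $j$, any $m-1$ of the pairs $\{2r,2r+1\}\subseteq[2,j/2]$, and also the index $1$ if $d$ is odd. This gives at least $ck^{m-1}$ facets created at step $j$.

Each of them has the vertex $\xi_j$ and a vertex of index at most $j/2$. Its sphere thus has radius at least $c$, and it passes through a point at distance at least $c$ from the complement of $Q_0$. Both sides of such a sphere have $\nu$-measure at least $c$. Consequently
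\[
\sum_{j\le k}w_j\ge ck^m\qquad\text{on }E_k .
\]

We must check that the later terms of the series for $Y$ do not cancel this gain. Take $p=k^2$ in \eqref{strong}, and let $N$ be a sufficiently large fixed power of $k$. Markov's inequality gives
\[
P\Bigl(\Bigl|\sum_{j>N}\wb_j\Bigr|>1\Bigr)\le e^{-k^2}\le\tfrac12P(E_k).
\]
Moreover $w_j\ge0$, and $\sum_{j\le N}\EE w_j\le L(k)$ by \eqref{ia}. Hence
\[
P\bigl(Y\ge ck^m-L(k)\bigr)\ge\tfrac12e^{-Ck\ln k}.
\]
Choosing $k=\lceil Cx^{1/m}\rceil$ proves \eqref{tails}.

Finally, apply \eqref{strong} with $p=n^{c_2}$ for a small constant $c_2>0$. It gives $P(|Y_n-Y|>1)\le\exp(-n^{c_2})$ for large $n$. For $x\le n^{c_2/2}$ this is negligible compared with $P(Y>x+1)$, and the lower bound passes to $Y_n$.
\end{proof}

\begin{corollary}
The variable $Y$ is not normal. If $d\ge2$, then $\EE e^{\lambda Y}=\infty$ for every $\lambda>0$. \qed
\end{corollary}

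\begin{corollary}\label{C:LD}
For each fixed $\eps>0$, as $n\to\infty$,
\[
P(X_n-\mu_n>\eps n\ln n)=\exp\bigl(-(\ln n)^{1/m+o(1)}\bigr).
\]
In particular, if $d\ge2$, then $P(X_n>Kn\ln n)=n^{-o(1)}$ for every constant $K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:tails} to $Y_n$ with $x=\eps\ln n$. For the last assertion use $\mu_n\ge0$ and $m\ge2$.
\end{proof}

\begin{remark}
Theorem~\ref{T:tails} also locates the threshold for inverse polynomial failure probability. For fixed $A>0$, the least $x$ with $P(X_n>\mu_n+xn)\le n^{-A}$ is $(\ln n)^{m+o(1)}$. In dimensions $2$ and $3$ this is $(\ln n)^{2+o(1)}$.
\end{remark}

\begin{problem}
Is the lower bound in \eqref{tails} of the correct order in the exponent for $d\ge2$, as it is for $d=1$?
\end{problem}

\end{document}
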